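\documentclass{amsart}

\usepackage{amssymb}

\title[Galois descent for multiple $T$-values]
{Galois descent for multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\uu}{\mathfrak u}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mot}{\mathfrak m}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
We determine the structure of the algebra of motivic multiple $T$-values.
Although it is not stable under the motivic Galois group of $\Z[1/2]$,
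it is the full ring of invariants of a subgroup.
Consequently it is a polynomial algebra, and the algebra of motivic
Euler sums is polynomial over it.
We also find its stabilizer and prove that its Galois conjugates span
all motivic Euler sums.
As an application, the conjecture of Kaneko and Tsumura that multiple
zeta values are combinations of multiple $T$-values is reduced to its
motivic version modulo products.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The multiple $T$-values of Kaneko and Tsumura \cite{KT} are the real numbers
\begin{equation}\label{T}
T(k_1,\dots,k_r)=2^r
\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i \bmod 2}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},
\end{equation}
where the $k_i$ are positive integers and $k_r\geqslant2$.
Their $\Q$-span is a subalgebra of the algebra of Euler sums
(alternating multiple zeta values).
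Numerical computation in \cite{KT} suggests that its dimensions in
weights $k=k_1+\cdots+k_r=0,1,\dots,13$ are
\begin{equation}\label{table}
1,\ 0,\ 1,\ 1,\ 2,\ 2,\ 4,\ 5,\ 9,\ 10,\ 19,\ 23,\ 42,\ 49.
\end{equation}
Kaneko and Tsumura noticed that these numbers obey the Fibonacci
recursion at even $k$, and that all multiple zeta values seem to lie in
the span.

The algebras of motivic multiple zeta values and of motivic Euler sums
are polynomial algebras, by the theorems of Brown \cite{Br} and
Deligne \cite{De}. Glanois \cite{Gl} developed a Galois descent which
detects the first algebra inside the second. By such methods Murakami
\cite{M} and Charlton \cite{Ch} proved spanning theorems for Hoffman's
multiple $t$-values. For multiple $T$-values the motivic method has been
applied to the question of which values, or sums of values, are
multiple zeta values \cite{M,XZ}. To our knowledge the structure of the
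whole algebra has remained open. The difficulty is that it is not
stable under the Galois action, so that it is not the algebra of periods
of a tannakian subcategory.

We solve this structure problem. Let $\HH=\bigoplus_k\HH_k$ be the algebra
of motivic Euler sums. Let $\TT$ and $\ZZ$ be its subalgebras spanned by
the motivic multiple $T$-values and by the motivic multiple zeta values.
The motivic Lie algebra $\uu=\bigoplus_{k\geqslant1}\uu_k$ of $\Z[1/2]$ acts
on $\HH$ by derivations, and $\uu_k$ maps $\HH_k$ to $\HH_0=\Q$. Put
\begin{equation}\label{def k}
\kk=\bigoplus_{k\geqslant1}\kk_k,\qquad
\kk_k=\{\xi\in\uu_k\mid \xi(\TT_k)=0\}.
\end{equation}
This space depends only on the multiple $T$-values modulo products.
It nevertheless determines them exactly.

\begin{thm}\label{main}
The space $\kk$ is a Lie subalgebra of $\uu$, and
$$\TT=\{x\in\HH\mid \xi(x)=0\text{ for all }\xi\in\kk\}.$$
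The algebra $\TT$ is polynomial, and $\HH$ is polynomial over $\TT$.
More precisely, there are isomorphisms of graded algebras
$$\TT\simeq\Q[\zeta^\mot(2)]\otimes\Sym\bigl((\uu/\kk)^\vee\bigr),
\qquad \HH\simeq\TT\otimes\Sym(\kk^\vee),$$
the second of which is $\TT$-linear. Here ${}^\vee$ is the graded dual.
\end{thm}

This gives a meaning to the failure of the Fibonacci recursion.

\begin{cor}\label{dimension}
Put $d_k=\dim\TT_k$ and $d_{-1}=0$. For every $k\geqslant1$,
$$d_{k-1}+d_{k-2}-d_k=\dim\bigl(\kk/[\kk,\kk]\bigr)_k .$$
\end{cor}

The second theorem describes how the Galois action moves $\TT$.
Write $\uu^{\rm ev}=\bigoplus_k\uu_{2k}$.

\begin{thm}\label{conjugates}
{\rm (i)} The elements $\xi\in\uu$ with $\xi(\TT)\subset\TT$ form
exactly the Lie algebra $\uu^{\rm ev}+\kk$.

{\rm (ii)} The $\uu$-submodule of $\HH$ generated by $\TT$ is $\HH$.
Thus every motivic Euler sum, and in particular every motivic multiple
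zeta value, is a $\Q$-linear combination of Galois conjugates of motivic
multiple $T$-values.
\end{thm}

The third theorem concerns the expected inclusion $\ZZ\subset\TT$.
Write $\HH_+=\bigoplus_{k\geqslant1}\HH_k$.

\begin{thm}\label{inclusion}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\ZZ\subset\TT$.
\item[(b)] $\ZZ\subset\TT+\HH_+\cdot\HH_+$.
\item[(c)] Every element of $\ZZ$ is algebraic over $\TT$.
\item[(d)] $\ZZ_k\subset\TT_k$ for infinitely many $k$.
\end{itemize}
\end{thm}

The products in (b) are products of arbitrary Euler sums.
Each of the four statements implies the corresponding inclusion for real
numbers. We do not prove these statements themselves. Nor do we prove the
Fibonacci recursion at even weights, which by corollary \ref{dimension}
says that $\kk$ is generated in odd weights.

The paper is arranged as follows.
The facts we quote on motivic Euler sums are collected in \S\ref{Euler sums}.
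In \S\ref{series} we compute the Galois action on the generating series
of multiple $T$-values. The results above are proved in \S\ref{proofs},
and theorem \ref{main} is carried over to every level in \S\ref{level N}.
Three algebraic lemmas used in these proofs are postponed to \S\ref{auxiliary}.

\section{Motivic Euler sums}\label{Euler sums}

Everything in this section is known. Our references are
\cite{DG,De,Go,Br,Gl}.

Let $U$ be the unipotent radical of the de Rham Galois group of the mixed
Tate motives over $\Z[1/2]$. Its graded Lie algebra $\uu$ is free on one
generator $\sigma_n$ in each odd weight $n\geqslant1$ \cite{DG}.
The motivic Euler sums are the coefficients of the group-like series
$$\Phi=\sum_{n\geqslant0}\ \sum_{x_1,\dots,x_n\in\{0,1,-1\}}
I^\mot(0;x_1,\dots,x_n;1)\,e_{x_n}\cdots e_{x_1}
\in\HH\langle\langle e_0,e_1,e_{-1}\rangle\rangle .$$
The period of $I^\mot(0;x_1,\dots,x_n;1)\in\HH_n$ is the shuffle-regularized
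integral of $\prod_i dt_i/(t_i-x_i)$ over $0<t_1<\cdots<t_n<1$.
The coefficients of $e_0$ and $e_1$ are zero, and that of $e_{-1}$ is
$\log^\mot2$. The space $\HH$ is spanned by all the coefficients, and $\ZZ$
by those of the words in $e_0$ and $e_1$.

The group $U$ acts on the algebra $\HH$. An element of $\uu_k$ acts as a
derivation lowering the weight by $k$. We let it act on series through
their coefficients. We need four facts.

\medskip
\noindent{\bf (F1) Structure} (\cite{De}; see also \cite{Gl}).
There is a $U$-equivariant isomorphism of graded algebras
$\HH\simeq\OO(U)\otimes\Q[\zeta^\mot(2)]$, where $U$ acts on $\OO(U)$ by
translations and fixes $\zeta^\mot(2)$.

\medskip
\noindent{\bf (F2) Depth one} (\cite{DG,Gl}).
For $n\geqslant2$ the coefficients of $e_0^{n-1}e_1$ and $e_0^{n-1}e_{-1}$
in $\Phi$ are $-\zeta^\mot(n)$ and $(1-2^{1-n})\zeta^\mot(n)$.
The generators can be chosen so that $\sigma_1(\log^\mot2)=1$ and
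$\sigma_n(\zeta^\mot(n))=1$ for odd $n\geqslant3$.

\medskip
Put $e_\infty=-e_0-e_1-e_{-1}$. Let $\tau$ be the automorphism of
$\Q\langle e_0,e_1,e_{-1}\rangle$ which fixes $e_0$ and exchanges $e_1$ and
$e_{-1}$. Let $\iota$ be the one which fixes $e_{\pm1}$ and exchanges $e_0$
and $e_\infty$. They come from $t\mapsto-t$ and $t\mapsto1/t$.
For $\xi\in\uu_k$ let $g_\xi$ be the result of applying $\xi$ to the part
of degree $k$ of $\Phi$. It is a Lie polynomial with rational coefficients.

\medskip
\noindent{\bf (F3) The Ihara action} (\cite[\S5]{DG}; this is Goncharov's
coaction formula \cite{Go,Br,Gl}). We have
\begin{equation}\label{Ihara}
\xi(\Phi)=g_\xi\,\Phi+D_\xi(\Phi),
\end{equation}
where $D_\xi$ is the $\HH$-linear derivation given by
$$D_\xi(e_0)=0,\qquad D_\xi(e_1)=[e_1,g_\xi],\qquad
D_\xi(e_{-1})=[e_{-1},\tau g_\xi].$$

\medskip
\noindent{\bf (F4) Symmetry} (\cite[\S5]{DG}, \cite{E}). We have
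\begin{gather}
g_\xi-\iota g_\xi-\tau g_\xi+\tau\iota g_\xi=0,\label{octagon}\\
D_\xi(e_\infty)=[e_\infty,\,g_\xi-\iota g_\xi].\label{special}
\end{gather}

\medskip
These are the infinitesimal octagon equation and special action condition
of Enriquez at level $2$. To fix the signs we recall where they come from.
For $x,y\in\{0,\infty,\pm1\}$, the element $\xi$ moves the canonical de Rham
path from $x$ to $y$ by a Lie polynomial $g_{y,x}$. One has
$g_{z,x}=g_{z,y}+g_{y,x}$ and $D_\xi(e_x)=[e_x,g_{x,0}]$.
Functoriality for $t\mapsto-t$ and $t\mapsto1/t$ gives
$$g_{1,0}=g_\xi,\qquad g_{-1,0}=\tau g_\xi,\qquad
g_{1,\infty}=\iota g_\xi,\qquad g_{-1,\infty}=\tau\iota g_\xi .$$
Computing $g_{\infty,0}$ through $1$ and through $-1$ yields both equations.

\section{The generating series of multiple $T$-values}\label{series}

Here we realize $\TT$ as the span of the coefficients of one series, and we
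describe the action of $\uu$ on that series.

We use the free generators
$$a=e_0,\qquad b=\tfrac12(e_{-1}-e_1),\qquad c=e_1+e_{-1}.$$
Let $p:\Q\langle a,b,c\rangle\to\Q\langle a,b\rangle$ be the homomorphism
which fixes $a,b$ and kills $c$. We extend it $\HH$-linearly to series.
It satisfies $p(e_{\pm1})=\mp b$ and $p(e_\infty)=-a$. Hence, if $p(g)=f(a,b)$,
\begin{equation}\label{signs}
p(\tau g)=f(a,-b),\qquad p(\iota g)=f(-a,b).
\end{equation}

\begin{defn}
For $k_r\geqslant2$, the {\it motivic multiple $T$-value} $T^\mot(k_1,\dots,k_r)$ is
the coefficient of $a^{k_r-1}b\cdots a^{k_1-1}b$ in $p(\Phi)$.
The space $\TT$ is the $\Q$-span of $1$ and these elements.
\end{defn}

The letter $b$ corresponds to the form
$\frac{dt}{t+1}-\frac{dt}{t-1}=\frac{2dt}{1-t^2}$. So the period of
$T^\mot(k_1,\dots,k_r)$ is the integral expression of \eqref{T} given in
\cite{KT}. By (F2),
\begin{equation}\label{single}
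T^\mot(n)=(2-2^{1-n})\,\zeta^\mot(n).
\end{equation}
In particular $\zeta^\mot(2)\in\TT$.

The coefficient of $b$ in $p(\Phi)$ is $\log^\mot2$. We remove it by putting
$$\Psi=\exp\bigl(\log^\mot2\cdot e_1\bigr)\,\Phi .$$

\begin{prop}\label{coefficients}
The coefficients of $\Psi$ span $\HH$, and those of $p(\Psi)$ span $\TT$.
In particular $\TT$ is a graded subalgebra of $\HH$.
\end{prop}

\begin{proof}
The coefficients of a group-like series span an algebra. For $\Psi$ this
algebra contains $\log^\mot2$, and therefore all coefficients of $\Phi$.

The series $p(\Psi)=\exp(-\log^\mot2\cdot b)\,p(\Phi)$ is group-like and has no
linear terms. It agrees with $p(\Phi)$ on words beginning with $a$.
The shuffle algebra on $a,b$ is generated by $a$, $b$ and the subalgebra
spanned by $1$ and the words which begin with $a$ and end with $b$.
So every coefficient of $p(\Psi)$ lies in $\TT$.
\end{proof}

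For $\xi\in\uu_k$ put $h_\xi=g_\xi+\xi(\log^\mot2)\,e_1$. Thus $h_\xi=g_\xi$
for $k\geqslant2$, while $h_{\sigma_1}=c$. Define a Lie polynomial $f_\xi$ and
an $\HH$-linear operator $s_\xi$ by
$$f_\xi(a,b)=p(h_\xi),\qquad s_\xi(F)=h_\xi F+D_\xi(F).$$

\begin{prop}\label{action}
For homogeneous $\xi_1,\dots,\xi_j\in\uu$ we have
\begin{equation}\label{iterate}
\xi_j\cdots\xi_1(\Psi)=s_{\xi_1}\cdots s_{\xi_j}(\Psi).
\end{equation}
Moreover, for homogeneous $\xi\in\uu$,
\begin{equation}\label{pD}
pD_\xi(e_0)=0,\quad pD_\xi(e_1)=-[b,f_\xi(a,b)],\quad
pD_\xi(e_{-1})=[b,f_\xi(a,-b)].
\end{equation}
\end{prop}

\begin{proof}
Put $L=\exp(\log^\mot2\cdot e_1)$. Then $\xi(L)=\xi(\log^\mot2)\,e_1L$ and
$D_\xi(L)=Lg_\xi-g_\xi L$. By \eqref{Ihara},
$$\xi(\Psi)=\xi(\log^\mot2)\,e_1\Psi+Lg_\xi\Phi+LD_\xi(\Phi)
=h_\xi\Psi+D_\xi(\Psi).$$
The operator $s_\xi$ is defined over $\Q$, so it commutes with the action of
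$\uu$ on coefficients. This gives \eqref{iterate}.
Replacing $g_\xi$ by $h_\xi$ in the definition of $D_\xi$ changes nothing,
so \eqref{pD} follows from \eqref{signs}.
\end{proof}

The next proposition is the point on which the descent rests.
It holds because the kernel of $p$ is stable under $\tau$.

\begin{prop}\label{annihilator}
For $\xi\in\uu_k$ the following are equivalent:
$$\text{{\rm (1)} }\xi\in\kk_k,\qquad
\text{{\rm (2)} }f_\xi=0,\qquad
\text{{\rm (3)} }\xi(\TT)=0.$$
In particular $\sigma_1\in\kk$.
\end{prop}

\begin{proof}
The part of degree $k$ of $\xi(p\Psi)=ps_\xi(\Psi)$ is $f_\xi$. So (1) and (2)
are equivalent by proposition \ref{coefficients}.
Suppose that $f_\xi=0$. By \eqref{pD} the map $pD_\xi$ vanishes on the
generators, hence everywhere by the Leibniz rule. Therefore
$$\xi(p\Psi)=f_\xi\,p(\Psi)+pD_\xi(\Psi)=0,$$
which is (3). Clearly (3) implies (1). Finally $f_{\sigma_1}=p(c)=0$.
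\end{proof}

\section{Proofs of main theorems}\label{proofs}

We now combine \S\ref{series} with the lemmas of \S\ref{auxiliary}.

\medskip
{\bf Proof of theorem \ref{main}.}
By (F1), the algebra $\HH$ has the form required in lemma \ref{descent},
with $t=\zeta^\mot(2)$. By proposition \ref{coefficients} and \eqref{single},
$\TT$ is a graded subalgebra containing $t$. By proposition
\ref{annihilator}, $\kk$ annihilates $\TT$. Lemma \ref{descent} now gives all
the assertions.
\qed

\medskip
{\bf Proof of corollary \ref{dimension}.}
By the Shirshov--Witt theorem \cite[Ch.~2]{R}, the graded subalgebra $\kk$ of
the free Lie algebra $\uu$ is free. It has
$n_k=\dim(\kk/[\kk,\kk])_k$ free generators of weight $k$.
By the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of
$\Sym(\kk^\vee)$ is $(1-\sum_kn_kz^k)^{-1}$. In the same way (F1) shows that
the Hilbert series of $\HH$ is
$$\frac1{1-z^2}\cdot\frac1{1-z-z^3-z^5-\cdots}=\frac1{1-z-z^2}.$$
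The second isomorphism of theorem \ref{main} therefore gives
$$(1-z-z^2)\sum_kd_kz^k=1-\sum_kn_kz^k .$$
Compare the coefficients of $z^k$.
\qed

\medskip
{\bf Proof of theorem \ref{conjugates}.}
(i) Since $\TT$ is graded, so is its stabilizer. The stabilizer contains
$\kk$ by proposition \ref{annihilator}.
Let $\xi\in\uu_k$ with $k\geqslant2$, and write $f=f_\xi=p(g_\xi)$.

Suppose that $k$ is even. Applying $p$ to \eqref{octagon} gives
$$f(a,b)-f(-a,b)-f(a,-b)+f(-a,-b)=0.$$
So no word of $f$ has odd degree in both letters. As $k$ is even,
$f(a,-b)=f(a,b)$. Let $\overline D$ be the derivation of $\Q\langle a,b\rangle$ with
$\overline D(a)=0$ and $\overline D(b)=[b,f]$. Then \eqref{pD} says that
$pD_\xi=\overline Dp$. Hence
$$\xi(p\Psi)=f\cdot p(\Psi)+\overline D(p\Psi).$$
The right hand side has coefficients in $\TT$, so $\xi(\TT)\subset\TT$.

Suppose that $k$ is odd and that $\xi(\TT)\subset\TT$. We must show $f=0$.
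Since $\sigma_1$ kills $\TT$, we have
$ps_\xi s_{\sigma_1}(\Psi)=\sigma_1\xi(p\Psi)=0$ by \eqref{iterate}.
The part of degree $k+1$ of this series is $ps_\xi(c)=pD_\xi(c)$.
By \eqref{pD},
\begin{equation}\label{Dc}
pD_\xi(c)=-[b,\,f_\xi(a,b)-f_\xi(a,-b)].
\end{equation}
A homogeneous Lie polynomial of degree at least $2$ which commutes with a
generator is zero. So $f(a,b)=f(a,-b)$.
Next, $pD_\xi(e_\infty)=-pD_\xi(c)=0$. Applying $p$ to \eqref{special} gives
$[a,f(a,b)-f(-a,b)]=0$, so $f(a,b)=f(-a,b)$.
Thus $f$ is even in both letters. Its degree is odd, so $f=0$.

(ii) Let $V$ be the $\uu$-submodule generated by $\TT$. It is graded.
Suppose that $V_k\neq\HH_k$. Choose a nonzero linear form $\lambda$ on $\HH$
which vanishes on $V_k$ and on all $\HH_m$ with $m\neq k$.
By proposition \ref{coefficients}, $F=\lambda(\Psi)$ is a nonzero homogeneous
element of $\Q\langle a,b,c\rangle$. The coefficients of
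$\xi_j\cdots\xi_1(p\Psi)$ lie in $V$, so \eqref{iterate} gives
\begin{equation}\label{vanish}
p\,s_{\xi_1}\cdots s_{\xi_j}(F)=0
\end{equation}
for all $j\geqslant0$ and all homogeneous $\xi_1,\dots,\xi_j\in\uu$.

Let $I=\ker p$, the ideal generated by $c$. We claim that for every
homogeneous $G\in I^j\setminus I^{j+1}$ with $j\geqslant1$, there is an odd $n$ with
\begin{equation}\label{step}
s_{\sigma_n}(G)\in I^{j-1}\setminus I^{j}.
\end{equation}
Applying the claim repeatedly to $F$ leads to an element outside $I$.
This contradicts \eqref{vanish} and proves (ii).

To prove the claim, take an odd $n\geqslant3$ with $n>\deg G$.
Put $P=pD_{\sigma_n}(c)$, and let $X$ be the derivation of
$\Q\langle a,b,c\rangle$ with $X(a)=X(b)=0$ and $X(c)=P$.
The derivation $D_{\sigma_n}-X$ maps $c$ into $I$, so it preserves $I^j$.
Let $G_j\neq0$ be the part of $G$ of degree $j$ in $c$. Then
$$s_{\sigma_n}(G)\equiv X(G_j)\pmod{I^j},$$
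and $X(G_j)$ has degree $j-1$ in $c$. It remains to see that $X(G_j)\neq0$.
Every word of $f_{\sigma_n}$ contains $b$. By \eqref{single} and (F2), the
coefficient of $a^{n-1}b$ in $f_{\sigma_n}$ is $2-2^{1-n}$.
By \eqref{Dc}, every word of $P$ therefore contains $b$ at least twice, and
the coefficient of $a^{n-1}b^2$ in $P$ is $2(2-2^{1-n})\neq0$.
So lemma \ref{substitution} applies.
\qed

\medskip
{\bf Proof of theorem \ref{inclusion}.}
Statement (a) clearly implies the other three.

Assume (b). Let $q$ be the homomorphism which fixes $e_0,e_1$ and kills
$e_{-1}$, so that the coefficients of $q(\Phi)$ span $\ZZ$.
Let $\xi\in\kk_k$. It kills $\TT_k$. It also kills the weight $k$ part of
$\HH_+\cdot\HH_+$, since it is a derivation lowering the weight by $k$.
By (b) it kills $\ZZ_k$, that is, $q(g_\xi)=0$. Hence
$$qD_\xi(e_1)=[e_1,q(g_\xi)]=0,\qquad
qD_\xi(e_{-1})=[q(e_{-1}),q(\tau g_\xi)]=0 .$$
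So $qD_\xi=0$, and \eqref{Ihara} gives $\xi(q\Phi)=0$.
Thus $\kk$ annihilates $\ZZ$, and (a) follows from theorem \ref{main}.

By (F1), $\HH$ is an integral domain. By theorem \ref{main}, $\TT$ is the
common kernel of a family of locally nilpotent derivations of $\HH$.
So (c) implies (a) by lemma \ref{closed}.

Assume (d), and let $x\in\ZZ_j$ be nonzero. Choose $k\geqslant j+2$ with
$\ZZ_k\subset\TT_k$, and a monomial $y$ of weight $k-j$ in $\zeta^\mot(2)$ and
$\zeta^\mot(3)$. Then $xy$ is a nonzero element of $\TT$, so $x\in\TT$ by
lemma \ref{closed}.
\qed

\begin{rem}
By theorem \ref{conjugates}(i) and proposition \ref{annihilator},
$[\uu^{\rm ev},\kk]\subset\kk$. For example $\kk$ contains
$[\sigma_1,[\sigma_m,\sigma_n]]$ for all odd $m$ and $n$.
If \eqref{table} gives the motivic dimensions, then by corollary
\ref{dimension} the Lie algebra $\kk$ has $1,0,1,1,4,6,16$ free generators in
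weights $1,3,\dots,13$ and none in even weights up to $12$.
\end{rem}

\begin{rem}
The role of parity has a geometric explanation, which was not used above.
The antipodal map $t\mapsto-1/\bar t$ reverses orientation and exchanges $0$
with $\infty$ and $1$ with $-1$. On residues it acts by $e_0\mapsto-e_\infty$
and $e_{\pm1}\mapsto-e_{\mp1}$, and $p$ is the projection to the coinvariants.
So $a$ and $b$ correspond to the two punctures of a twice punctured real
projective plane. The algebra $\uu^{\rm ev}$ is the part of $\uu$ fixed by
$-1\in\mathbf G_m$, the element which plays the part of complex conjugation.
\end{rem}

\section{Higher levels}\label{level N}

The proof of theorem \ref{main} applies whenever the congruence conditions
are imposed on consecutive differences of the summation variables.

Let $N\geqslant3$, let $E=\Q(\mu_N)\subset\mathbf C$, and let $S$ be a nonempty
subset of $\Z/N\Z$. For $j_1,\dots,j_r\in S$ and $k_r\geqslant2$ consider
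\begin{equation}\label{level N sums}
N^r\sum_{\substack{0=m_0<m_1<\cdots<m_r\\ m_i-m_{i-1}\equiv j_i\bmod N}}
\frac1{m_1^{k_1}\cdots m_r^{k_r}} .
\end{equation}
These are multiple $L$-values of shuffle type in the sense of \cite{AK}.
The case $S=\{1\}$ is the direct analogue of \eqref{T}.

Let $U^{(N)}$ be the unipotent motivic Galois group of $\Z[\mu_N,1/N]$,
let $\uu^{(N)}$ be its graded Lie algebra, and let $\HH^{(N)}$ be the algebra of
effective motivic periods. We extend scalars from $\Q$ to $E$ in all three.
The following facts are in \cite[\S\S2, 5]{DG} and \cite{Gl}.
The graded pieces of $\uu^{(N)}$ have finite dimension, and
$\HH^{(N)}\simeq\OO(U^{(N)})\otimes E[(2\pi i)^\mot]$ equivariantly.
The motivic iterated integrals from $0$ to $1$ form a group-like series
$\Phi^{(N)}$ in $e_0$ and $e_\zeta$ ($\zeta\in\mu_N$). It satisfies
\eqref{Ihara} with
$$D_\xi(e_0)=0,\qquad D_\xi(e_\zeta)=[e_\zeta,\tau_\zeta g_\xi],$$
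where $\tau_\zeta(e_0)=e_0$ and $\tau_\zeta(e_\eta)=e_{\zeta\eta}$.

Define a homomorphism $p_S$ to the free algebra on $a$ and $b_j$ ($j\in S$) by
$$p_S(e_0)=a,\qquad p_S(e_\zeta)=-\sum_{j\in S}\zeta^jb_j .$$
The letter $b_j$ corresponds to the form $N\sum_{m>0,\,m\equiv j}t^{m-1}dt$.
So the coefficients of $p_S(\Phi^{(N)})$ are the motivic versions of the sums
\eqref{level N sums} and of their shuffle regularizations.
Let $\TT^S$ be the $E$-algebra which they generate together with $(2\pi i)^\mot$.

\begin{thm}
The algebra $\TT^S$ is the ring of invariants in $\HH^{(N)}$ of a graded Lie
subalgebra of $\uu^{(N)}$. It is a polynomial algebra, and $\HH^{(N)}$ is
polynomial over it.
\end{thm}

\begin{proof}
Let $\xi\in\uu^{(N)}_k$ kill $\TT^S_k$. Then $p_S(g_\xi)=0$.
The map $p_S\tau_\zeta$ is $p_S$ followed by the substitution
$b_j\mapsto\zeta^jb_j$. So $p_S(\tau_\zeta g_\xi)=0$ for every $\zeta$, and
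$p_SD_\xi=0$. By \eqref{Ihara}, $\xi$ kills all coefficients of
$p_S(\Phi^{(N)})$. It also kills $(2\pi i)^\mot$, and hence all of $\TT^S$.
Apply lemma \ref{descent} with $t=(2\pi i)^\mot$.
\end{proof}

\section{Auxiliary lemmas}\label{auxiliary}

The three lemmas below are purely algebraic.

\begin{lem}\label{descent}
Let $E$ be a field of characteristic $0$. Let $\uu=\bigoplus_{k\geqslant1}\uu_k$ be
a graded Lie algebra over $E$ with pieces of finite dimension, and let $U$ be
the associated pro-unipotent group. Let $H=\OO(U)\otimes E[t]$, where $t$ has
positive weight and $U$ acts by translations on the first factor.
Let $T\subset H$ be a graded subalgebra containing $t$, and put
$$\kk=\bigoplus_k\{\xi\in\uu_k\mid\xi(T_k)=0\}.$$
Assume that $\kk$ annihilates $T$. Then $\kk$ is a Lie subalgebra, $T$ is the
algebra $H^\kk$ of all elements annihilated by $\kk$, and
$$T\simeq E[t]\otimes\Sym\bigl((\uu/\kk)^\vee\bigr),\qquad
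H\simeq T\otimes\Sym(\kk^\vee)$$
as a graded $E$-algebra and a graded $T$-algebra respectively.
\end{lem}

\begin{proof}
By assumption $\kk$ is the annihilator of $T$, so it is a Lie subalgebra.
Let $K\subset U$ be the corresponding subgroup, and choose a graded complement
$\mathfrak n$ of $\kk$ in $\uu$. After composing with the inversion of $U$ if
necessary, we may suppose that $U$ acts by left translations.

Consider the map $(x,y)\mapsto\exp(x)\exp(y)$ from the completion of
$\kk\oplus\mathfrak n$ to $U$. It induces a homomorphism of positively graded
polynomial algebras which is bijective on indecomposables.
So it is an isomorphism. We obtain
$$H=\OO(K)\otimes R,\qquad R\simeq\Sym(\mathfrak n^\vee)\otimes E[t],\qquad
\OO(K)\simeq\Sym(\kk^\vee),$$
where $K$ acts by translations on $\OO(K)$ and trivially on $R$.
Hence $H^\kk=R$ and $T\subset R$. It remains to prove that $T=R$.

Put $Q=H_+/H_+^2$. The pairing
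$$\uu_k\times Q_k\to H_0=E,\qquad(\xi,x)\mapsto\xi(x)$$
identifies $Q/Et$ with $\uu^\vee$. The image of $T_+$ in $Q$ contains $t$, and its
orthogonal in $\uu$ is $\kk$ by definition. So this image is $\kk^\perp$.
On the other hand, $R_+/R_+^2$ injects into $Q$ because $H=\OO(K)\otimes R$,
and its image lies in $\kk^\perp$ because $\kk$ annihilates $R$.
Therefore $T_+\to R_+/R_+^2$ is surjective.
By induction on the weight, $T=R$.
\end{proof}

The next lemma is a standard property of locally nilpotent derivations.

\begin{lem}\label{closed}
Let $H$ be an integral domain containing $\Q$, and let $T$ be the common
kernel of a family of locally nilpotent derivations of $H$.
If $x,y\in H$ and $0\neq xy\in T$, then $x\in T$.
If $x\in H$ is algebraic over $T$, then $x\in T$.
\end{lem}

\begin{proof}
Let $\xi$ be one of the derivations. Let $m$ and $n$ be maximal with
$\xi^m(x)\neq0$ and $\xi^n(y)\neq0$. Then
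$$\xi^{m+n}(xy)=\binom{m+n}{m}\xi^m(x)\,\xi^n(y)\neq0 .$$
Since $\xi(xy)=0$, we get $m=n=0$. This proves the first assertion.
A nonzero element which is algebraic over $T$ satisfies an equation over $T$
with nonzero constant term. It divides that term, so it lies in $T$.
\end{proof}

\begin{lem}\label{substitution}
Let $G\in\Q\langle a,b,c\rangle$ be nonzero and homogeneous, and suppose that
all its words contain $c$. Let $n>\deg G$. Let $P\in\Q\langle a,b\rangle$ be
homogeneous of degree $n+1$. Suppose that every word of $P$ contains $b$ at
least twice and that $a^{n-1}b^2$ occurs in $P$.
Then the derivation $X$ with $X(a)=X(b)=0$ and $X(c)=P$ satisfies $X(G)\neq0$.
\end{lem}

\begin{proof}
Order the words of a given length lexicographically, with $a>b>c$.
The greatest word of $P$ is $a^{n-1}b^2$. We have
$$X(G)=\sum_{(u,v)}G_{ucv}\,uPv,$$
where $(u,v)$ runs over the pairs of words for which the coefficient
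$G_{ucv}$ of $ucv$ in $G$ is nonzero.
The greatest word of $uPv$ is $ua^{n-1}b^2v$.

The words $u$ and $v$ have total length less than $n-1$. So $ua^{n-1}b^2v$ has
exactly one maximal run of letters $a$ of length at least $n-1$, and this run
ends just before the displayed $b^2$. Hence the word determines $(u,v)$.
The greatest of the words $ua^{n-1}b^2v$ therefore occurs in only one term of
the sum, and its coefficient in $X(G)$ is nonzero.
\end{proof}

\begin{thebibliography}{XZ}

\bibitem[AK]{AK}
Arakawa, T., Kaneko, M.,
{\it On multiple $L$-values},
J. Math. Soc. Japan 56 (2004), 967--991.

\bibitem[Br]{Br}
Brown, F.,
{\it Mixed Tate motives over $\Z$},
Ann. of Math. 175 (2012), 949--976.

\bibitem[Ch]{Ch}
Charlton, S.,
{\it On motivic multiple $t$ values, Saha's basis conjecture, and generators
of alternating MZV's},
arXiv:2112.14613.

\bibitem[De]{De}
Deligne, P.,
{\it Le groupe fondamental unipotent motivique de $\mathbf G_m-\mu_N$,
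pour $N=2,3,4,6$ ou $8$},
Publ. Math. Inst. Hautes \'Etudes Sci. 112 (2010), 101--141.

\bibitem[DG]{DG}
Deligne, P., Goncharov, A. B.,
{\it Groupes fondamentaux motiviques de Tate mixte},
Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 1--56.

\bibitem[E]{E}
Enriquez, B.,
{\it Quasi-reflection algebras and cyclotomic associators},
Selecta Math. (N.S.) 13 (2007), 391--463.

\bibitem[Gl]{Gl}
Glanois, C.,
{\it Motivic unipotent fundamental groupoid of $\mathbf G_m\setminus\mu_N$
and Galois descents},
J. Number Theory 160 (2016), 334--384.

\bibitem[Go]{Go}
Goncharov, A. B.,
{\it Galois symmetries of fundamental groupoids and noncommutative geometry},
Duke Math. J. 128 (2005), 209--284.

\bibitem[KT]{KT}
Kaneko, M., Tsumura, H.,
{\it On multiple zeta values of level two},
Tsukuba J. Math. 44 (2020), 213--234.

\bibitem[M]{M}
Murakami, T.,
{\it On Hoffman's $t$-values of maximal height and generators of multiple
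zeta values},
Math. Ann. 382 (2022), 421--458.

\bibitem[R]{R}
Reutenauer, C.,
{\it Free Lie algebras},
London Math. Soc. Monographs (N.S.) 7, Oxford University Press, 1993.

\bibitem[XZ]{XZ}
Xu, C., Zhao, J.,
{\it Unramified motivic multiple mixed values via Galois descent:
classification and infinite families},
arXiv:2607.23455.

\end{thebibliography}
\end{document}
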